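# Glass Paramagnetism: An Exact Ceiling on the Impurity Magnetisation at All Fields and Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intrinsic paramagnetism recently reported for silicate glasses is what remains of the measured magnetisation after the iron impurities have been subtracted as free spins. Iron in a glass is not free, however, and the local fields acting on it are unknown. We prove that the direction-averaged magnetisation of a spin never exceeds the Brillouin function, at any field and temperature, whatever its crystal field and its coupling to a non-magnetic environment. The free-ion subtraction thus becomes a rigorous lower bound on the intrinsic term. Corresponding ceilings hold for clusters, anisotropic $g$-tensors and unquenched orbital moments, and the error of the free-ion formula is bounded uniformly in the field. Two proposed signatures of the effect, the failure of $B/T$ scaling and a non-Curie susceptibility, are shown to arise from impurities alone. We also give the response of the three-well tunneling model at all fields: it has no Curie tail and changes sign once in every half flux period after the first.

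**Contents**

A. The Magnetic Centres
B. The Brillouin Ceiling for Arbitrary Crystal Fields
C. Accuracy of the Free-Ion Formula and the Effect of Pairing
D. Comparison with the Published Fits
E. Scaling in $B/T$ and the Curie Law
F. The Three-Well Model at High Fields
G. Final Conclusions

---

**Introduction.** Jug and Recchia [1,2], continuing work with Bonfanti [3], extract an intrinsic magnetisation $M_{intr}$ from SQUID data on multi-silicate glasses. They subtract a Larmor term and free-ion Brillouin terms, with the iron content fixed by mass spectrometry (MS), and fit the remainder with the Extended Tunneling Model (ETM).

Electron spin resonance shows that iron in glass is subject to low-symmetry crystal fields [4,5]. These can either raise or lower the moment of an individual ion. They are not included in [1–3], and their distribution cannot be inferred from the data reported there. Our main purpose is to make the subtraction rigorous without knowing them.

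## A. The Magnetic Centres

By a *centre* we mean a finite-dimensional quantum system whose Hamiltonian in a field $B\mathbf n$, $|\mathbf n|=1$, is

$$\mathcal H-g\mu_BB\,\mathbf n\cdot\mathbf J .\tag{1}$$

Here $\mathcal H$ is **any** field-independent Hermitian operator. The centre is *of type* $(g,S)$ if

$$\mathbf J=V^\dagger\mathbf S V,\qquad V^\dagger V=1,\qquad \mathbf S^2\le S(S+1),\tag{2}$$

where $\mathbf S$ is an angular momentum on a possibly larger finite-dimensional space, into which $V$ maps. All results are averaged over $\mathbf n$, so the sign of the Zeeman term is immaterial. There are four cases of interest.

*(a) Spin-only ion.* Here $V=1$ and $\mathbf S^2=S(S+1)$ with $S\ge\frac12$. The space may include a finite-dimensional environment that does not itself couple to $B$, such as tunneling defects or truncated phonon modes. Examples are Fe$^{3+}$, of type $(2,\frac52)$, and fully quenched Fe$^{2+}$, of type $(2,2)$.

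*(b) Cluster.* Spins $S_1,\dots,S_k$ with a common $g$ and arbitrary mutual interactions have type $(g,\sum_iS_i)$. Take $V=1$ and let $\mathbf S$ be the total spin.

*(c) Anisotropic $g$-tensor.* A spin $S$ whose $g$-tensor has singular values $g_1\ge g_2\ge g_3\ge0$ has type $(g,S)$ with $g=g_1+g_2-g_3$.

To see this, diagonalise the tensor by rotating $\mathbf n$ and the spin basis, reversing $\mathbf n$ if necessary. Let $U_0=1$, and let $U_1,U_2$ rotate the spin by $\pi$ about the $x$ and $y$ axes. Put

$$V\psi=\sum_{k=0}^2\sqrt{\pi_k}\;U_k\psi\otimes e_k,\qquad(\pi_0,\pi_1,\pi_2)=\frac{(g_1+g_2,\;g_1-g_3,\;g_2-g_3)}{2g},$$

with orthonormal $e_k$. The $\pi_k$ sum to one, and $gV^\dagger(\mathbf S\otimes1)V=(g_1S_x,g_2S_y,g_3S_z)$.

*(d) Unquenched orbital moment.* A whole $LS$ term, with moment $\mu_B(\mathbf L+2\mathbf S)$ and arbitrary crystal-field and spin–orbit couplings, has type $(2,S+L/2)$.

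Indeed, take two angular momenta $\boldsymbol\ell,\boldsymbol\ell'$ of magnitude $L/2$, and let $V$ embed the orbital space as their multiplet of total angular momentum $L$. This multiplet is symmetric under exchange, so $V^\dagger\boldsymbol\ell V=V^\dagger\boldsymbol\ell'V=\mathbf L/2$. Hence $\mathbf L+2\mathbf S=2V^\dagger(\boldsymbol\ell+\mathbf S)V$. The $^5D$ term of Fe$^{2+}$ therefore has type $(2,3)$.

We treat distinct centres as independent and in thermal equilibrium, and the glass as macroscopically isotropic. For a non-isotropic sample, our statements apply to the magnetisation averaged over sample orientations. Each centre then contributes $g\mu_Bm(h)$, where

$$m(h)=\overline{\langle\mathbf n\cdot\mathbf J\rangle},\qquad h=\frac{g\mu_BB}{k_BT}.\tag{3}$$

The bar is the uniform average over $\mathbf n$, and derivatives in $h$ are taken at fixed $T$. For a free spin, $m$ is the Brillouin function

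$$b_S(h)=\left(S+\tfrac12\right)\coth\left(S+\tfrac12\right)h-\tfrac12\coth\tfrac h2 .\tag{4}$$

## B. The Brillouin Ceiling for Arbitrary Crystal Fields

The closest earlier work concerns classical uniaxial nanoparticles. Series expansions and numerical calculations show that randomly oriented easy axes lower their magnetisation below the Langevin curve [6–8]. The corresponding zero-field susceptibility of quantum spins is studied in [9]. At zero field, the bound by the Curie value is a standard property of the Duhamel two-point function [10].

We know of no proof at finite field for a general Hamiltonian. The average over directions is essential: a spin locked to an easy axis parallel to the field has moment $S\tanh Sh$, which exceeds $b_S$ for $S>\frac12$.

Define

$$\mathcal R[y]=y'+\coth(h/2)\,y+y^2 .$$

The free partition function $Z_S$ satisfies $Z_S\sinh\frac h2=\sinh(S+\frac12)h$. Differentiating twice and using $b_S=Z_S'/Z_S$ gives

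$$\mathcal R[b_S]=S(S+1).\tag{5}$$

**Theorem 1.** *For every centre of type $(g,S)$, every $\mathcal H$, and all $T>0$ and $h>0$,*

$$\mathcal R[m]\le\overline{\langle V^\dagger\mathbf S^2V\rangle}\le S(S+1),\tag{6}$$

$$\boxed{\;0\le m(h)\le b_S(h).\;}\tag{7}$$

*For a spin-only ion, $m(h)=b_S(h)$ at some $h>0$ if and only if $\mathcal H$ commutes with $\mathbf S$. In that case equality holds at every $h$.*

Eq. (7) is therefore the best possible bound for the type $(g,S)$. By Jensen's inequality, Eq. (6) also holds for the mean of $m$ over any ensemble of centres of that type, with the middle term averaged as well.

The proof has four steps.

**B1) Comparison of solutions.** Let $u,v$ be continuously differentiable on $[0,h_0]$, with $\mathcal R[u]\le\mathcal R[v]$ on $(0,h_0]$. Put $\nu(h)=\sinh^2(h/2)\exp\int_0^h(u+v)$. Then $\nu(0)=0$ and

$$[\nu(v-u)]'=\nu\,(\mathcal R[v]-\mathcal R[u]).\tag{8}$$

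Hence $u(h_0)\le v(h_0)$. Equality requires $\mathcal R[u]=\mathcal R[v]$ throughout $(0,h_0]$.

**B2) The average over directions.** Write $K=\mathcal H/k_BT$ and $\mathbf x=h\mathbf n$, and let

$$f(\mathbf x)=\ln\operatorname{Tr}e^{-K+\mathbf x\cdot\mathbf J},\qquad \rho=e^{-K+\mathbf x\cdot\mathbf J-f}.$$

In an eigenbasis of $\rho$, with eigenvalues $p_i>0$, the Duhamel function of a Hermitian operator $X$ is

$$(X,X)=\sum_{ij}|X_{ij}|^2\Lambda(p_i,p_j),\qquad\Lambda(p,q)=\int_0^1p^tq^{1-t}\,dt .$$

Use a right-handed frame with third axis $\mathbf n$. Then $\partial_kf=\langle J_k\rangle$ and $\partial_k^2f=(J_k,J_k)-\langle J_k\rangle^2\ge0$. Since $m=\overline{\partial_hf}$,

$$m'=\overline{(J_3,J_3)-\langle J_3\rangle^2}.\tag{9}$$

Also $m(0)=\overline{\mathbf n\cdot\nabla f(0)}=0$, so $m$ is non-negative and non-decreasing.

The Laplacian in spherical coordinates gives

$$(\partial_1^2+\partial_2^2)f=\frac2h\,\partial_hf+\frac1{h^2}\Delta_{S^2}f .$$

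The last term averages to zero over the sphere. Therefore

$$\frac{2m}h=\overline{(J_1,J_1)+(J_2,J_2)-\langle J_1\rangle^2-\langle J_2\rangle^2}.\tag{10}$$

**B3) The fluctuation estimate.** Since $\Lambda(p,q)\le(p+q)/2$,

$$Q_\parallel:=\langle J_3^2\rangle-(J_3,J_3)\ge0 .$$

The transverse components need a sharper estimate. We use a tangent-line form of Roepstorff's upper bound on the Duhamel function [11], with the point of tangency fixed by the applied field. The weighted arithmetic–geometric mean inequality gives

$$p^tq^{1-t}\le t\,e^{-(1-t)h}p+(1-t)\,e^{th}q .$$

Integrating over $t$,

$$\Lambda(p,q)\le\alpha p+\gamma q,\qquad\alpha=\frac{e^{-h}-1+h}{h^2},\qquad\gamma=\frac{e^h-1-h}{h^2},\tag{11}$$

with equality exactly when $p=e^hq$. The coefficients are positive and satisfy

$$a:=\alpha+\gamma=\frac{2(\cosh h-1)}{h^2}\ge1,\qquad\frac{2/h+\gamma-\alpha}{a}=\frac{\sinh h}{\cosh h-1}=\coth\frac h2 .\tag{12}$$

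Put $J_\pm=J_1\pm iJ_2$. By the symmetry of $\Lambda$,

$$(J_1,J_1)+(J_2,J_2)=\sum_{ij}|(J_+)_{ij}|^2\Lambda(p_i,p_j)=\langle\alpha J_+J_-+\gamma J_-J_+\rangle-aQ_\perp,$$

where

$$Q_\perp:=\frac1a\sum_{ij}|(J_+)_{ij}|^2\,\big[\alpha p_i+\gamma p_j-\Lambda(p_i,p_j)\big]\ge0 .$$

Because $VV^\dagger\le1$, we have $J_3^2\le V^\dagger S_3^2V$ and $J_\pm J_\mp\le V^\dagger S_\pm S_\mp V$. Moreover $S_\pm S_\mp=S_1^2+S_2^2\pm S_3$. It follows that

$$(J_3,J_3)+\frac{(J_1,J_1)+(J_2,J_2)}a\le\langle V^\dagger\mathbf S^2V\rangle-\frac{\gamma-\alpha}a\langle J_3\rangle-Q_\parallel-Q_\perp,\tag{13}$$

with equality if $V=1$.

**B4) Completion of the proof.** Average Eq. (13) over $\mathbf n$ and insert Eqs. (9), (10) and (12). The result is

$$\mathcal R[m]\le\overline{\langle V^\dagger\mathbf S^2V\rangle}-\overline{Q_\parallel+Q_\perp+Q_0},\tag{14}$$

$$Q_0=(\langle J_3\rangle-m)^2+\frac{\langle J_1\rangle^2+\langle J_2\rangle^2}{a}\ge0,$$

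again with equality if $V=1$. This proves Eq. (6). Eqs. (5) and (8) then give Eq. (7).

For a spin-only ion, put $\omega_{ij}=\ln(p_i/p_j)$. Taking commutators with $\ln\rho$ gives

$$\omega_{ij}(S_3)_{ij}=-[K,S_3]_{ij},\qquad(\omega_{ij}-h)(S_+)_{ij}=-[K,S_+]_{ij}.\tag{15}$$

Suppose $m(h_0)=b_S(h_0)$. By B1 and Eq. (14), $Q_\perp$ vanishes. The equality condition in Eq. (11) then requires $\omega_{ij}=h$ whenever $(S_+)_{ij}\ne0$, so $[K,S_+]=0$. Hence $K$ also commutes with $S_-$ and with $S_3=\frac12[S_+,S_-]$.

Conversely, if $K$ commutes with $\mathbf S$, it acts on the environment alone and $m=b_S$. ∎

The same method proves the classical observation of [6–8] for any bounded anisotropy energy. For a classical unit moment $\nabla^2e^f=e^f$, and averaging gives $m'+2m/h+m^2\le1$. The Langevin function satisfies this with equality. Step B1, with $h^2$ in place of $\sinh^2(h/2)$, yields $m\le\coth h-1/h$.

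## C. Accuracy of the Free-Ion Formula and the Effect of Pairing

**C1) A floor to match the ceiling.** Eq. (14) is an identity for spin-only ions, so it also controls how far the magnetisation can fall below the ceiling.

**Theorem 2.** *For a spin-only ion let $\mathcal H=\mathcal H_0+\mathcal H_1$, where $\mathcal H_0$ commutes with $\mathbf S$. Let $W$ be the difference between the largest and smallest eigenvalues of $\mathcal H_1$. Then, at every field,*

$$\left[1-\frac8{15}\Big(\frac W{k_BT}\Big)^2\right]b_S(h)\le m(h)\le b_S(h).\tag{16}$$

For example, a total splitting of 3 K changes the magnetisation at 20 K by at most 1.2%.

*Proof.* Put $w=W/k_BT$. For $X=S_3$ or $S_+$ we have $\|[K,X]\|\le w\|X\|$, with $\|S_3\|=S$ and $\|S_+\|\le S+\frac12$. For any operator $C$,

$$\sum_{ij}(p_i+p_j)|C_{ij}|^2\le2\|C\|^2 .$$

Write $\Lambda(p_i,p_j)=(p_i+p_j)\,\tau(\omega_{ij})$, where

$$\tau(\omega)=\frac{\tanh(\omega/2)}\omega=\sum_{k=1,3,5,\dots}\frac4{\omega^2+k^2\pi^2}.$$

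Termwise differentiation gives $\tau''\ge-8\sum_k(k\pi)^{-4}=-\frac1{12}$. We now bound the three remainders in Eq. (14).

First, $\frac12-\tau(\omega)\le\omega^2/24$. With Eq. (15) this gives $Q_\parallel\le w^2S^2/12$.

Second, the bracket in $Q_\perp$ equals $(p_i+p_j)\psi(\omega_{ij})$, where

$$\psi=\alpha s+\gamma(1-s)-\tau,\qquad s(\omega)=(1+e^{-\omega})^{-1}.$$

By Eq. (11), $\psi\ge0$ and $\psi(h)=0$, so $\psi'(h)=0$. Since $|s''|\le1/(6\sqrt3)<\frac1{10}$, we have $\psi''\le\frac a{10}+\frac1{12}\le\frac a5$. Thus $\psi\le a(\omega-h)^2/10$, and Eq. (15) gives $Q_\perp\le w^2(S+\frac12)^2/5$.

Third, $\overline{Q_0}\le\overline{|\langle\mathbf S\rangle-b_S\mathbf n|^2}$, because $a\ge1$ and $m$ is the mean of $\langle S_3\rangle$. Replace $\mathcal H_1$ by $t\mathcal H_1$. At $t=0$, $\langle\mathbf S\rangle=b_S\mathbf n$. For any unit vector $\mathbf e$, the $t$-derivative of $\langle\mathbf e\cdot\mathbf S\rangle$ is minus the Duhamel covariance of $\mathcal H_1/k_BT$ and $\mathbf e\cdot\mathbf S$. By the Cauchy–Schwarz inequality its modulus is at most $wS/2$. Hence $\overline{Q_0}\le w^2S^2/4$.

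The three bounds sum to

$$w^2\left(\tfrac8{15}S^2+\tfrac15S+\tfrac1{20}\right)\le\epsilon\,S(S+1),\qquad\epsilon=\tfrac8{15}w^2 .$$

So $\mathcal R[m]\ge(1-\epsilon)S(S+1)$. If $\epsilon\le1$, Eq. (5) shows that $\mathcal R[(1-\epsilon)b_S]\le(1-\epsilon)S(S+1)$, and B1 gives Eq. (16). If $\epsilon>1$, the claim follows from $m\ge0$. ∎

**C2) Antiferromagnetic pairs.** A general pair obeys the ceiling $b_{S_1+S_2}$ by case (b). It is argued in [2] that Fe–O–Fe clustering can only lower the apparent iron content. For pairs with antiferromagnetic exchange and independent crystal fields, this can be proved.

**Theorem 3.** *Let two spin-only ions with the same $g$ be coupled by $\mathcal J\,\mathbf S_1\cdot\mathbf S_2$ with $\mathcal J\ge0$. Let their crystal fields be arbitrary, with independent and uniformly distributed orientations. Then the mean magnetisation of the pair satisfies $m\le b_{S_1}+b_{S_2}$.*

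*Proof.* Let $\mathbb E$ average over both orientations and over $\mathbf n$. The ensemble form of Eq. (6) is

$$\mathcal R[m]\le S_1(S_1+1)+S_2(S_2+1)+2\,\mathbb E\langle\mathbf S_1\cdot\mathbf S_2\rangle .$$

The logarithm of the partition function is convex in $\mathcal J$. Hence $\langle\mathbf S_1\cdot\mathbf S_2\rangle$ is at most its value at $\mathcal J=0$, where it factorises as $\langle\mathbf S_1\rangle_0\cdot\langle\mathbf S_2\rangle_0$.

Averaging $\langle\mathbf S_i\rangle_0$ over the orientation of ion $i$ gives $m_i\mathbf n$, and $0\le m_i\le b_{S_i}$ by Theorem 1. By independence, $\mathbb E\langle\mathbf S_1\cdot\mathbf S_2\rangle\le b_{S_1}b_{S_2}$. Eq. (5) now gives $\mathcal R[m]\le\mathcal R[b_{S_1}+b_{S_2}]$, and B1 completes the proof. ∎

## D. Comparison with the Published Fits

**D1) Tests that need no crystal-field parameters.** Write $M=M_{bg}(B)+M_{imp}+M_{intr}$, where $M_{bg}$ contains the Larmor term and any other temperature-independent background. If centres of type $(g_s,S_s)$ have concentrations $n_s$, Theorem 1 gives

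$$M_{intr}\ge M-M_{bg}-M_{max},\qquad M_{max}=\sum_sn_sg_s\mu_B\,b_{S_s}\!\Big(\frac{g_s\mu_BB}{k_BT}\Big).\tag{17}$$

For spin-only ions, the right-hand side is exactly the remainder extracted in [1,2]. Given the concentrations, that remainder is therefore a **lower bound** on the intrinsic term. No distribution of crystal fields can account for a positive remainder.

The background can be eliminated. Since $M_{imp}\ge0$, the hypothesis $M_{intr}=0$ requires, for any two temperatures,

$$M(B,T_1)-M(B,T_2)\le M_{max}(B,T_1).\tag{18}$$

Eq. (6) supplies a stronger test, which uses the slope of an isotherm. Suppose that all $n$ centres have type $(g,S)$. Put $y=M_{imp}/g\mu_B$ and $A=y'+\coth(h/2)\,y$. Then $A+y^2/n\le nS(S+1)$, that is,

$$n\ge\frac{A+\sqrt{A^2+4S(S+1)\,y^2}}{2S(S+1)}.\tag{19}$$

For free spins this is an equality at every field.

**D2) BK7 glass.** To express the ceiling as an equivalent Fe$^{3+}$ concentration we use, for $S<S'$,

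$$\frac{S(S+1)}{S'(S'+1)}\le\frac{b_S(h)}{b_{S'}(h)}\le\frac S{S'}.\tag{20}$$

To prove this, note that $\mathcal R[rb_{S'}]=rS'(S'+1)-r(1-r)b_{S'}^2$. This is at most $S(S+1)$ when $r$ is the left-hand ratio. Since $b_{S'}\le S'$, it is at least $S(S+1)$ when $r$ is the right-hand ratio. Now apply B1.

For BK7, Ref. [1] reports $n_{MS}(\mathrm{Fe})=(1.657\pm0.019)\times10^{17}\,\mathrm g^{-1}$. Relative to Fe, it finds 0.1 each of Ti and Cr, and 0.01 each of Mn, Ni and Cu. We take these as spin-only Ti$^{3+}$, Cr$^{3+}$, Mn$^{2+}$, Ni$^{2+}$ and Cu$^{2+}$ with $g=2$. By Eq. (20), they add between 0.0646 and 0.096 equivalent Fe$^{3+}$ ions per Fe atom.

The table gives the range of $M_{max}/(2\mu_Bb_{5/2})$ over all fields and temperatures. The Fe$^{2+}$ fraction of 66% is the one selected by the ETM fit in [1,2].

| Assumption on iron (crystal fields arbitrary) | Ceiling, in $10^{17}$ Fe$^{3+}$ per g |
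|---|---|
| Spin-only, any valence ratio | 1.76 – 1.82 |
| Spin-only, 66% Fe$^{2+}$ | 1.42 – 1.60 |
| 66% Fe$^{2+}$, whole $^5D$ term allowed | 1.98 – 2.22 |
| *Apparent values, fixed-field fits of [1]* | *1.845 – 1.931* |

The apparent values exceed the first ceiling, although the smallest margin is comparable to the MS uncertainty. They exceed the second by at least 15%. They lie below the third.

The reported excess thus points beyond zero-field splitting, but our bound does not exclude an orbital moment on Fe$^{2+}$ as its source. This possibility is real: effective moments of Fe$^{2+}$ in minerals range from 4.90 to 6.70 $\mu_B$ [12]. The ceiling of case (d) corresponds to $2\sqrt{12}\,\mu_B\approx6.93\,\mu_B$.

This comparison is only indicative. The apparent values are fit parameters, and the minority concentrations come from a qualitative analysis. A decisive test must apply Eq. (18) or (19) to raw data.

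## E. Scaling in $B/T$ and the Curie Law

Besides the size of the remainder, Refs. [1,2] offer two qualitative signatures of an intrinsic term. Impurities can produce both.

The first is that the paramagnetic signal is not a function of $B/T$ alone. Consider a spin-only ion whose crystal field does not commute with $\mathbf S$, and hold $B/T$ fixed. By Theorem 1, $m<b_S$ at every finite $T$. By Theorem 2, $m\to b_S$ as $T\to\infty$. Thus **every** such crystal field breaks the scaling.

The second is the extra susceptibility

$$G\int_{D_{min}}^\infty\frac{dE}{E^2}\tanh\frac E{2k_BT},\tag{21}$$

and the resulting linear rise of $T\chi$ at low temperature, which [1] proposes as a test of the ETM. Consider instead an $S=2$ ion whose strong easy axis isolates the states $S_z=\pm2$, and let the crystal field split them by $\Delta$. This is the familiar non-Kramers doublet [13]. Its gap is

$$\sqrt{\Delta^2+(4g\mu_BB\cos\theta)^2},$$

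which has the same form as the weak-field ETM gap $\sqrt{D^2+D_0^2\varphi^2}$, with $\varphi\propto B\cos\theta$. The direction-averaged susceptibility of the doublet is

$$\tfrac83\,g^2\mu_B^2\,\Delta^{-1}\tanh(\Delta/2k_BT).$$

A density of splittings proportional to $1/\Delta$ on $[D_{min},E_{max}]$ reproduces Eq. (21), apart from the tail above $E_{max}$, which is at most $G/E_{max}$.

The shape of Eq. (21) therefore cannot identify its source, but the amplitude can. The $B\to0$ limit of Eq. (17) forbids the impurities to have $T\chi$ larger than $\sum_sn_sg_s^2\mu_B^2S_s(S_s+1)/3k_B$.

## F. The Three-Well Model at High Fields

The ETM assigns to each tunneling system the Hamiltonian [14,3,1]

$$\begin{pmatrix}E_1&D_0e^{i\varphi/3}&D_0e^{-i\varphi/3}\\ D_0e^{-i\varphi/3}&E_2&D_0e^{i\varphi/3}\\ D_0e^{i\varphi/3}&D_0e^{-i\varphi/3}&E_3\end{pmatrix},\qquad\sum_iE_i=0,\quad D_0>0 .$$

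The Aharonov–Bohm phase is $\varphi=(B/B_0)\cos\theta$, where $B_0=\hbar/(|Q|S_\triangle)$ for charge $Q$ and loop area $S_\triangle$. The field enters non-linearly, so this is not a centre in the sense of Section A.

Refs. [1,3] calculate the magnetisation in a two-level, small-$\varphi$ approximation. Ref. [1] joins this to a separate high-field approximation, which decreases slowly without becoming diamagnetic. Neither approximation is needed.

Let $\lambda_1,\lambda_2,\lambda_3$ be the levels and $Z$ the partition function. Define

$$\Omega(\varphi)=\frac1Z\Big\langle e^{-\sum_it_i\lambda_i/k_BT}\Big\rangle_t,$$

where $\langle\cdot\rangle_t$ is the uniform average over the triangle $t_i\ge0$, $\sum_it_i=1$. By convexity, $0<\Omega\le\frac13$.

**Theorem 4.** *For all $E_i$, $D_0>0$, $T>0$ and $B>0$, the direction-averaged moment is*

$$\mu(B,T)=\frac{D_0^3B_0}{(k_BT)^2B^2}\int_0^{B/B_0}\Omega(\varphi)\,\varphi\sin\varphi\,d\varphi .\tag{22}$$

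*It is positive for $0<B\le\pi B_0$. It changes sign exactly once in each interval $k\pi B_0<B<(k+1)\pi B_0$, $k\ge1$. Moreover,*

$$|\mu|\le\frac{D_0^3B}{9(k_BT)^2B_0^2},\qquad\lim_{T\to\infty}(k_BT)^2\mu=\frac{D_0^3}{3B_0}\,\frac{\sin x-x\cos x}{x^2},\quad x=\frac B{B_0}.\tag{23}$$

*Proof.* The characteristic polynomial is

$$P(\lambda)=\lambda^3-\Big(3D_0^2+\tfrac12\sum_iE_i^2\Big)\lambda-c,\qquad c=E_1E_2E_3+2D_0^3\cos\varphi .$$

Away from isolated degeneracies, $\partial\lambda_i/\partial c=1/P'(\lambda_i)$. With $\beta=1/k_BT$,

$$\frac{\partial Z}{\partial c}=-\beta\sum_i\frac{e^{-\beta\lambda_i}}{P'(\lambda_i)}=-\frac{\beta^3}2\,Z\,\Omega .$$

The last step is the Hermite–Genocchi formula [15]: the second divided difference of a function $F$ at the $\lambda_i$ equals $\frac12\langle F''(\sum_it_i\lambda_i)\rangle_t$. Hence

$$\beta^{-1}\partial_\varphi\ln Z=\beta^2D_0^3\,\Omega\sin\varphi,$$

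and this extends to the degenerate points by continuity. Multiplying by $\cos\theta/B_0$ and averaging over directions gives Eq. (22).

The function $\Omega$ depends on $\varphi$ only through $\cos\varphi$. So $\Omega|\sin\varphi|$ is symmetric about every multiple of $\pi$. Reflection about these points shows that

$$A_k=\int_{k\pi}^{(k+1)\pi}\varphi\,\Omega\,|\sin\varphi|\,d\varphi$$

increases strictly with $k$. At $B=k\pi B_0$, the integral in Eq. (22) is $A_0-A_1+\dots+(-1)^{k-1}A_{k-1}$, which has the sign $(-1)^{k-1}$. Between consecutive multiples of $\pi$ the integral is strictly monotone. This proves the statement about signs.

Eq. (23) follows from $\Omega\le\frac13$ and $|\sin\varphi|\le|\varphi|$, and from $\Omega\to\frac13$ uniformly as $T\to\infty$. ∎

The sign argument is unchanged by averaging over $E_i$ and $D_0$ at a common $B_0$. It holds at each fixed temperature, so it also covers the temperature-dependent parameters of [1].

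Such an ensemble is necessarily **diamagnetic** near $B=2\pi B_0$. A slow positive decline can therefore persist only over a limited range of fields, unless $B_0$ is itself distributed. Eq. (23) also shows that, at fixed parameters, the signal decays as $T^{-2}$. Any Curie-like regime of the ETM must end once $k_BT\gg D_0$.

## G. Final Conclusions

The case for glass paramagnetism rested on treating iron as a free spin. Theorem 1 removes that assumption. In an isotropic glass the Brillouin function is an exact and optimal ceiling, for every local Hamiltonian and at every field and temperature. Theorem 2 bounds the distance to the ceiling, and Theorem 3 extends the ceiling to antiferromagnetic pairs. On the tunneling side, Theorem 4 replaces the two approximate formulas with one exact expression.

These results do not decide whether an intrinsic magnetisation exists, and we present no new measurements. They do determine what counts as evidence. A failure of $B/T$ scaling or of the Curie law is not sufficient. A violation of Eq. (18) or (19), with the impurity content and types established independently, cannot be explained by any crystal field.

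For the glasses already measured, the remaining impurity explanations include an orbital moment on Fe$^{2+}$ and clusters not covered by Theorem 3. Both have explicit ceilings of their own. A glass containing only isolated Fe$^{3+}$ would allow the cleanest test.
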